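# Localized and complete plasmonic resonance without radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen and L. H. Nguyen found a radial structure with localized resonance and bounded power, and showed that a plasmonic disc in free space resonates everywhere. We extend their first theorem to complementary media with Lipschitz geometry and measurable coefficients in every dimension, and show that the power always tends to zero. In the plane we find the blow-up exponent of the field on every open set. We then treat the free-space problem for every non-circular inclusion whose exterior conformal map is a Laurent polynomial. The power exponent is determined by the maximal Schwarz reflection of the inclusion. Algebraic blow-up of the power can coexist with a bounded far field if and only if this reflected region has no corner.

## 1. Known and new results

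A bounded domain $\Omega$ is filled with a negative material with loss $\delta\in(0,1)$. The potential is $u_\delta$, and the dissipated power is
$$E_\delta=\delta\int_\Omega|\nabla u_\delta|^2 .$$
As $\delta\to0$, a resonance is *localized* if the field blows up in some open sets and stays bounded in others. It is *complete* if the field blows up in every nonempty open set. We measure growth by
$$\operatorname{ord}x_\delta=\limsup_{\delta\to0}\frac{\log(1+x_\delta)}{\log(1/\delta)} .$$

### 1.1. Previous work

Nguyen and Nguyen [14] take $\Omega=B_1$ and prove two theorems.

- For the Dirichlet problem in $B_R\subset\mathbb R^d$, $d=2,3$, with the Kelvin-complementary medium in $B_R\setminus B_1$, the power is bounded and $u_\delta$ converges weakly in $H^1(B_{1/R})$. The full $H^1$ norm blows up exactly for incompatible data.
- For a disc in the free plane, every resonance is complete.

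Nguyen [12] characterized boundedness for general reflecting complementary media. For doubly complementary media he proved boundedness of the far field and criteria for power blow-up [13]. Kohn, Lu, Schweizer and Weinstein [10] proved power blow-up for shells with a circular outer boundary and an arbitrary core. These results do not give the resonant set or the local rates in general geometry.

Exact thresholds are known for annuli [2, 11], their Möbius images [18], confocal ellipses [7] and solid ellipses [3]. On an ellipse, Ando and Kang [3] showed that nearby dipoles produce unbounded power and a bounded far field. Recently Alexopoulos [1] obtained sharp results for shells between level curves of $w+\varepsilon w^{-2}$, with $\varepsilon$ small, by comparison with the annulus. To my knowledge, no exact threshold was known for a smooth solid planar inclusion outside the separable geometries.

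### 1.2. The Dirichlet problem

Let $D\Subset\Omega\Subset G$ be bounded Lipschitz domains in $\mathbb R^d$, $d\ge2$, with $S=\Omega\setminus\overline D$ connected. Let $F:\overline G\setminus\Omega\to\overline S$ be a bi-Lipschitz bijection that fixes $\partial\Omega$ pointwise and maps $\partial G$ onto $\partial D$. Let $a$ be a real, symmetric, bounded, measurable, uniformly elliptic matrix on $\Omega$. Put
$$\varepsilon_\delta=(-1+i\delta)a\ \text{ in }\Omega,\qquad \varepsilon_\delta=|\det DF|\,DF^{-1}(a\circ F)DF^{-T}\ \text{ in }G\setminus\Omega .$$
For $g\in H^{1/2}(\partial G)$, the Lax–Milgram theorem gives a unique $u_\delta\in H^1(G)$ with
$$\operatorname{div}(\varepsilon_\delta\nabla u_\delta)=0\ \text{ in }G,\qquad u_\delta=g\ \text{ on }\partial G .$$
Let $h\in H^1(D)$ be the $a$-harmonic function with trace $g\circ F^{-1}$. The setting of [14] is $a=I$, $D=B_{1/R}$, $\Omega=B_1$, $G=B_R$ and $F(x)=x/|x|^2$.

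**Theorem 1.** For every $g$, we have $\delta\|u_\delta\|_{H^1(G)}^2\to0$, and $u_\delta$ converges strongly in $H^1(D)$.

Suppose also that an $a$-harmonic function in $H^1(S)$ with zero Cauchy data on $\partial\Omega$ must vanish. (This holds if $d=2$, or if $a$ is Lipschitz on $\overline S$.) Then the limit in $D$ is $h$. If $h$ extends to an $a$-harmonic function in $H^1(\Omega)$, then $u_\delta$ converges strongly in $H^1(G)$. Otherwise $\|\nabla u_\delta\|_{L^2(\Omega)}\to\infty$.

Now let $d=2$ and $a=I$, and let $D$ and $\Omega$ be Jordan domains. Let $\omega\in C(\overline\Omega)$ equal $1$ on $\overline D$, vanish on $\partial\Omega$ and be harmonic in $S$. Extend it to $G$ by $\omega=\omega\circ F$. Let $\kappa$ be the infimum of those $\tau\in(0,1)$ for which $h$ extends harmonically to $\Omega\cap\{\omega>\tau\}$, with $\kappa=1$ if there are none.

**Theorem 2.** For every $g$ and every nonempty open $O\subset G$,
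$$\operatorname{ord}\|\nabla u_\delta\|_{L^2(O)}=\tfrac12\big(\kappa-\inf_O\omega\big)_+ .$$
The norm is bounded if $\inf_O\omega>\kappa$.

Thus the resonant region is exactly $\{\omega<\kappa\}$, up to its boundary.

### 1.3. The free-space problem

Let
$$\psi(w)=cw+a_0+a_1w^{-1}+\dots+a_mw^{-m},\qquad m\ge1,\quad c\,a_m\ne0,$$
be injective on a neighbourhood of $\{|w|\ge1\}$. We call $\Omega=\mathbb C\setminus\psi(\{|w|\ge1\})$ a *Laurent domain*. Truncating exterior Riemann maps shows that these domains are $C^\infty$-dense among smooth Jordan domains. Write $\Gamma=\partial\Omega$, $\varphi=\psi^{-1}$ and $w^*=1/\bar w$.

Let $K\subset\Omega$ be Stahl's compact set of minimal condenser capacity outside which $\varphi$ is single-valued (see §5). The Schwarz reflection $z\mapsto\psi(\varphi(z)^*)$ maps $\Omega\setminus K$ onto an annular region $\Omega^*$ surrounding $\Omega$. Put
$$Y=\mathbb C\setminus(\overline\Omega\cup\Omega^*).$$
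By Lemma 7 below, $\partial Y$ is a Jordan curve, analytic except for at most finitely many corners. In this setting, let $\omega\in C(\mathbb C)$ equal $0$ on $\Gamma$, equal $1$ on $K\cup Y$, and be harmonic elsewhere.

Take $\varepsilon_\delta=-1+i\delta$ in $\Omega$ and $\varepsilon_\delta=1$ outside. Let $f$ be a distribution with compact support in $\mathbb C\setminus\overline\Omega$ and total charge zero, and let $P$ be its Newtonian potential. Let $u_\delta$ solve
$$\operatorname{div}(\varepsilon_\delta\nabla u_\delta)=f,\qquad u_\delta-P\in H^1_{\rm loc},\qquad u_\delta(\infty)=0 .$$
Let $\theta\in(0,1]$ be the supremum of those $\tau\in(0,1]$ for which $P|_\Omega$ extends harmonically to $\Omega\cup\{\omega<\tau\}$.

**Theorem 3.** The following hold for every Laurent domain.

**(a)** $\operatorname{ord}E_\delta=1-\theta$.

**(b)** If $\theta<1$, then for every open $O\not\subset Y$,
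$$\operatorname{ord}\|\nabla(u_\delta-P)\|_{L^2(O)}=1-\tfrac12\big(\theta+\inf_O\omega\big).\tag{1}$$

**(c)** If $\partial Y$ has a corner and $\theta<1$, then (1) holds for every nonempty open $O\subset\mathbb C$. In particular, the field has order at least $(1-\theta)/2$ everywhere.

**(d)** Suppose $\partial Y$ has no corner. For each open $O$, possibly unbounded, with $\overline O\subset Y^\circ$, there is $\tau<1$, independent of $f$, such that
$$\operatorname{ord}\|\nabla(u_\delta-P)\|_{L^2(O)}\le\tfrac12(\tau-\theta)_+ .$$
This norm is bounded if $\theta>\tau$.

**(e)** For a dipole at $y\in\Omega^*$ with nonzero real moment, $\theta=\omega(y)$, and the upper limits in (a)–(c) are limits.

Hence **some source has power of positive order and a bounded far field if and only if $\partial Y$ has no corner.**

Both cases occur. Ellipses and their small perturbations of fixed degree $m$ have no corner. Every Laurent domain with a rotational symmetry of order at least three has one. An example is $\psi(w)=w+aw^{-m}$ with $m\ge2$ and $0<|a|<1/m$. For these shapes, unlike ellipses, every dipole in $\Omega^*$ produces complete resonance.

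For an ellipse of elliptic radius $\rho_0$, we have $\omega=\rho/\rho_0-1$ in $\Omega^*$, which recovers the exponent in [3]. The disc corresponds formally to $K=\emptyset$ and $\omega=0$. Orders ignore factors $\delta^{o(1)}$. In particular, we do not decide whether $E_\delta$ is bounded when $\theta=1$.

The proof also gives the exact decay rate of the plasmonic spectrum. For general analytic curves, an exponential upper bound is proved in [4].

**Corollary 4.** The Neumann–Poincaré operator of a Laurent domain is injective. Its eigenvalues, ordered by decreasing modulus with multiplicity, satisfy $|\lambda_n|^{1/n}\to e^{-L}$, where $\Omega\setminus K$ is conformally equivalent to $\{e^{-L}<|\zeta|<1\}$.

**Sources of ideas.** Reflection and the removal of a localized singularity come from [12, 13], and the spectral viewpoint from [2]. The factorization in §2 is of the kind used in Kirsch's factorization method. Section 3 adapts Zakharyuta's extendible bases and Walsh's exact harmonic majorants. The use of symmetric cuts follows Stahl [17] and Gonchar–Rakhmanov [9]. Inward corners play a similar role for polynomial zeros in [16]. The main new estimate is Proposition 8.

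## 2. Proof of Theorem 1

Use the product $\langle u,v\rangle=\int_\Omega a\nabla u\cdot\nabla\bar v$. Let $\mathcal H$ be the space of $a$-harmonic functions in $H^1(\Omega)$ modulo constants. It is orthogonal to $H^1_0(\Omega)$.

Let $Z$ consist of the functions in $H_0^1(\Omega)$ that are constant on $D$. For $v\in H^1(D)$, let $Rv$ be the unique element of $H^1_0(\Omega)\ominus Z$ that differs from $v$ by a constant on $D$. It is obtained by projecting any extension of $v$, so $R$ is bounded. Let $\mathcal K$ be the closed subspace of $H^1_0(\Omega)\ominus Z$ consisting of functions that are $a$-harmonic in $D$. Define
$$T:\mathcal H\to\mathcal K,\quad Tv=R(v|_D),\qquad b=Rh\in\mathcal K .$$

Put $U_\delta=u_\delta\circ F^{-1}$ in $S$ and $U_\delta=h$ in $D$. Then $U_\delta-u_\delta\in H^1_0(\Omega)$. If $\xi,\tilde\xi\in H^1(\Omega)$ have the same trace and $\tilde\xi$ is constant on $D$, then
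$$\langle U_\delta,\tilde\xi\rangle=(1-i\delta)\langle u_\delta,\xi\rangle .$$
To see this, subtract the constant and test the equation with $\xi$ in $\Omega$ and $\tilde\xi\circ F$ outside.

Taking $\xi=0$ shows that $U_\delta-u_\delta\perp Z$, so $U_\delta-u_\delta=b-Tu_\delta$. Taking $\xi\in\mathcal H$ and $\tilde\xi=\xi-T\xi$ then gives $\langle b-Tu_\delta,T\xi\rangle=i\delta\langle u_\delta,\xi\rangle$. Therefore
$$u_\delta|_\Omega=(T^*T+i\delta)^{-1}T^*b,\qquad U_\delta-u_\delta=i\delta(TT^*+i\delta)^{-1}b.\tag{2}$$

Let $\nu$ be the spectral measure of $TT^*$ for $b$. By dominated convergence,
$$\delta\langle u_\delta,u_\delta\rangle=\int\frac{\delta\lambda}{\lambda^2+\delta^2}\,d\nu(\lambda)\to0 .$$
Also, $U_\delta-u_\delta$ converges in $H^1_0(\Omega)$ to the projection of $b$ onto $\ker T^*$. Since $U_\delta=h$ on $D$, this proves the first two assertions.

Let $b'\in\ker T^*$. Every function in $H^1(\Omega)$ vanishing on $D$ has the form $\xi-T\xi+z$ with $\xi$ $a$-harmonic and $z\in Z$, so it is orthogonal to $b'$. Thus $b'$ is $a$-harmonic in $S$ with zero Cauchy data on $\partial\Omega$. Under the uniqueness hypothesis, $b'$ vanishes in $S$, and hence in $D$. So $\ker T^*=0$, and $u_\delta\to h$ in $H^1(D)$.

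If $h$ extends to $v\in\mathcal H$, then $b=Tv$, and $u_\delta=T^*T(T^*T+i\delta)^{-1}v$ converges in $\mathcal H$. With the convergences already proved, this gives convergence in $H^1(G)$. Conversely, if $\nabla u_\delta$ is bounded in $L^2(\Omega)$ along a sequence $\delta\to0$, then a weak limit point extends $h$. ∎

## 3. From spectral localization to local blow-up rates

We use the following standard facts [15]. Subharmonic functions may be identically $-\infty$.

- For complex harmonic $v$, the function $\log|\nabla v|$ is subharmonic. So the two-constants theorem applies to $|\nabla v|$.
- If $U_n$ are subharmonic and locally uniformly bounded above, then the upper regularization $U=(\limsup U_n)^*$ is subharmonic. On compact sets, $\limsup\max U_n\le\max U$ (Hartogs' lemma).
- A domain is not thin at its boundary points. So if $U$ is subharmonic near its closure, an upper bound for $U$ in the domain also holds on the closure.

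Let $\mathbb D$ be the unit disc and $\mathbb T$ its boundary. Let $X\subset\mathbb D$ be a closed Jordan domain with $0\in X^\circ$, and put $A=\mathbb D\setminus X$. Let $t\in C(\overline{\mathbb D})$ be harmonic in $A$, with $t=0$ on $\mathbb T$ and $t=1$ on $X$. Extend it by $t(w^*)=-t(w)$ for $w\in A$. There is a conformal map $\Phi$ of $\{|t|<1\}$ onto a round annulus, with $|\Phi|=e^{-Lt}$ for some $L>0$. Write
$$C_\tau=\{t=\tau\},\qquad X_\tau=\{t\ge\tau\},\qquad [v]_\tau=\max_{X_\tau}|\nabla v| .$$
We set $[v]_\tau=\infty$ if $v$ has no harmonic extension to a neighbourhood of $X_\tau$.

From now on, $\mathcal H$ is the space of harmonic functions on $\mathbb D$ with finite Dirichlet norm $\|\cdot\|$, modulo constants. Let $Q$ be a bounded self-adjoint operator on $\mathcal H$. We make two hypotheses.

**(H1)** For each $v\in\mathcal H$ there is a harmonic function $Wv$ on $A$, linear in $v$, with $\|\nabla Wv\|_{L^2(A)}\le C\|v\|$ and
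$$Wv=0,\qquad \partial_rWv=\partial_rQv\qquad\text{on }\mathbb T .$$

**(H2)** If $\|v_n\|=1$, $\|Qv_n\|\le e^{-2N_n}$ and $N_n\to\infty$, then for each $0<\tau<1$,
$$\limsup_n\frac1{N_n}\log\Big([v_n]_1+\max_{C_\tau}|\nabla Wv_n|\Big)\le-1 .$$

By (H1) and odd reflection, every Sobolev norm of $\partial_rWv$ on $\mathbb T$ is $O(\|v\|)$. Its $H^{-1/2}$ norm is $O(\|Qv\|)$. Interpolation gives, from (H1) alone,
$$\max_{\mathbb T}|\nabla Wv|\le C_\epsilon\|Qv\|^{1-\epsilon}\|v\|^\epsilon\qquad(0<\epsilon<1).\tag{3}$$

Hypothesis (H2), applied to a constant sequence, shows that $\ker Q=0$. For $j\ge1$, let $\Pi_j$ be the spectral projection of $Q$ for $e^{-2j-2}<|\lambda|\le e^{-2j}$. Let $\Pi_0$ be that for $|\lambda|>e^{-2}$. Then $\sum_j\Pi_j=I$. We write $x\preceq y$ if $x\le C_\epsilon e^{\epsilon j}y$ for every $\epsilon>0$, with $C_\epsilon$ independent of $j$ and of the functions involved.

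**Lemma 5.** For $v\in\operatorname{ran}\Pi_j$ and $u\in\mathcal H$,
$$[v]_\tau\preceq e^{-\tau j}\|v\|\qquad(-1<\tau\le1,\ \tau\ne0),\tag{4}$$
$$\max_{0\le t\le\tau}|\nabla Wv|\preceq e^{-(2-\tau)j}\|v\|\qquad(0<\tau<1),\tag{5}$$
$$\|\Pi_ju\|\preceq e^{\tau j}[u]_\tau\qquad(0<|\tau|<1).\tag{6}$$

*Proof.* Hypothesis (H2) gives (4) for $\tau=1$. Interior estimates give $[v]_\eta\le C_\eta\|v\|$ for $\eta>0$. The two-constants theorem on $\{\eta<t<1\}$, with $\eta$ small, gives (4) for $\tau>0$. The same theorem on $\{0<t<1-\eta\}$, with (3) and (H2), gives (5).

Write $v=Qv'$ with $v'\in\operatorname{ran}\Pi_j$ and $\|v'\|\le e^{2j+2}\|v\|$. The formula
$$v(w^*)=v(w)-2Wv'(w),\qquad w\in A,$$
extends $v$ harmonically across $\mathbb T$, because the Cauchy data match. Now (5) gives (4) for $\tau<0$.

For (6), let $0<\tau<1$ and $u_1,u_2\in\mathcal H$, with $[u_2]_{-\tau}<\infty$ and $u_1(0)=0$. The function $q(w)=\frac12(u_2(w)-u_2(w^*))$ has Cauchy data $(0,\partial_ru_2)$ on $\mathbb T$. Green's formula gives
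$$|\langle u_1,u_2\rangle|=\Big|\int_{C_\tau}(u_1\,\partial_n\bar q-\bar q\,\partial_nu_1)\Big|\le C[u_1]_\tau[u_2]_{-\tau}.$$
Hence $\|\Pi_ju\|^2\le C[u]_\tau[\Pi_ju]_{-\tau}$ for either sign of $\tau$. Apply (4). ∎

Fix $\ell\in\mathcal H$ and complex numbers $z_\delta$ with $|z_\delta|\asymp|\operatorname{Im}z_\delta|\asymp\delta$. Put
$$v_\delta=(Q-z_\delta)^{-1}\ell,\qquad \beta_j=\|\Pi_j\ell\|,$$
$$\vartheta=\liminf_j\frac1j\log\frac1{\beta_j},\qquad \gamma(\tau)=1-\frac{\vartheta+\tau}2 .$$
Assume $\vartheta\in(0,\infty]$. Call a sequence $\delta_n\to0$ *extremal* if there are integers $j_n\sim\frac12\log(1/\delta_n)$ with $j_n^{-1}\log(1/\beta_{j_n})\to\vartheta$. Extremal sequences exist, and their subsequences are extremal.

**Proposition 6.**

**(i)** We have
$$\operatorname{ord}\|v_\delta\|\le\gamma(0)_+,\qquad \operatorname{ord}[v_\delta]_\tau\le\gamma(\tau)_+\quad(0<\tau\le1),$$
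$$\operatorname{ord}\max_{0\le t\le\tau}|\nabla Wv_\delta|\le\tfrac12(\tau-\vartheta)_+\quad(0<\tau<1).$$
Each quantity is bounded when the expression whose positive part is taken is negative.

**(ii)** Let $w\in A$ with $\gamma(t(w))>0$, and let $B$ be a small disc centred at $w$. Along every extremal sequence,
$$\liminf\frac{\log\|\nabla v_\delta\|_{L^2(B)}}{\log(1/\delta)}\ge\gamma(t(w)).\tag{7}$$
The same holds for $v_\delta+Wv_\delta$.

**(iii)** Suppose $\vartheta<1$. Suppose also that, in a holomorphic coordinate $\zeta$ centred at some $p\in\partial X$, the set $A$ is the sector $|\arg\zeta|<\pi/k$ with $k\ge3$, and $1-t=\operatorname{Re}\zeta^{k/2}$ in that sector. Then (7) also holds for every $w\in X^\circ$.

*Proof.* (i) The spectral theorem gives
$$\|\Pi_jv_\delta\|\asymp\frac{\beta_j}{e^{-2j}+\delta}.\tag{8}$$
The sum $\sum_je^{-\alpha j}/(e^{-2j}+\delta)$ is $O(\delta^{\alpha/2-1})$ for $0<\alpha<2$, and $O(1)$ for $\alpha>2$. Combine this with (4), (5) and the definition of $\vartheta$.

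(ii) Along any extremal sequence, form the subharmonic function
$$U=\Big(\limsup\frac{\log|\nabla v_\delta|}{\log(1/\delta)}\Big)^* .$$
By (i), $U\le\gamma(t)_+$ in $\mathbb D$. By (6), (8) and extremality,
$$\max_{C_\tau}|\nabla v_\delta|=[v_\delta]_\tau\ge\delta^{-\gamma(\tau)+o(1)}\qquad(0<\tau<1).$$
Hartogs' lemma gives $\max_{C_\tau}U\ge\gamma(\tau)$. So on the annulus $A\cap\{\gamma(t)>0\}$, the nonpositive subharmonic function $U-\gamma(t)$ attains the value zero. It therefore vanishes identically there.

If (7) failed, we could pass to a subsequence for which interior estimates give $U(w)<\gamma(t(w))$, a contradiction. Finally, $\frac12(\tau-\vartheta)_+<\gamma(\tau)$ whenever $\tau<1$ and $\gamma(\tau)>0$. So $\nabla Wv_\delta$ has smaller order near $w$.

(iii) Put $H=U-\gamma(1)$. By the proof of (ii), $H=(1-t)/2$ on $A$ and $H\le0$ on $X$. Upper semicontinuity gives $H(p)=0$.

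Suppose $H\not\equiv0$ in $X^\circ$. Then $H<0$ throughout $X^\circ$. Near $p$, this domain contains the half-plane $\operatorname{Re}\zeta<0$. Hopf's barrier in an interior tangent disc gives $H\le-c|\zeta|$ for small $\zeta$ with $|\arg(-\zeta)|<\pi/4$. Everywhere near $p$ we have $H\le|\zeta|^{3/2}$. The mean of $H$ over a small circle $|\zeta|=r$ is therefore negative, contradicting $H(p)=0$.

Thus $U=\gamma(1)$ in $X^\circ$ for every extremal sequence, and (7) follows as before. ∎

## 4. Proof of Theorem 2

Map $\Omega$ conformally onto $\mathbb D$, sending a point of $D$ to $0$, and let $X$ be the image of $\overline D$. The objects of §2 are conformally invariant, and $\omega$ becomes $t$. Set $Q=T^*T$ and $Wv=-Tv|_A$.

Since $Tv\perp Z$, the function $Tv$ is harmonic in $A$ with zero flux. For $\xi\in\mathcal H$,
$$\int_{\mathbb T}\bar\xi\,\partial_rWv=-\langle Tv,\xi-T\xi\rangle=\langle Qv,\xi\rangle .$$
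This proves (H1).

For a sequence as in (H2), we have $\|Tv_n\|\le e^{-N_n}$. Interior estimates give the required bound for $Wv_n$. Since $\nabla Tv_n=\nabla v_n$ in $X^\circ$, they also give $(\limsup N_n^{-1}\log|\nabla v_n|)^*\le-1$ in $X^\circ$. This bound extends to $X$ by non-thinness. Hartogs' lemma now gives (H2).

By (2), Proposition 6 applies to $v_\delta=u_\delta|_\Omega$, with $\ell=T^*b$ and $z_\delta=-i\delta$. We claim that
$$\vartheta\ge1,\qquad (2-\vartheta)_+=\kappa.\tag{9}$$
First, $\beta_j\le\|T\Pi_j\|\,\|b\|\le Ce^{-j}$, so $\vartheta\ge1$.

Put $h_j=Q^{-1}\Pi_j\ell$, so that $\|h_j\|\asymp e^{2j}\beta_j$. The vectors $Th_j$ are the spectral components of $b$ for $TT^*$. Since $\ker T^*=0$, they sum to $b$. Hence $\sum\nabla h_j=\nabla h$ in $L^2(X^\circ)$. If $(2-\vartheta)_+<\tau<1$, then (4) gives $\sum[h_j]_\tau<\infty$, so $\kappa\le\tau$.

Conversely, let $\kappa<\tau<1$. By Runge's theorem there are harmonic polynomials $p_n$ with $[p_n-h]_\tau\to0$. Then $Tp_n\to b$, so $\Pi_jp_n\to h_j$. By (6), $\|h_j\|\preceq e^{\tau j}[h]_\tau$, and hence $\vartheta\ge2-\tau$. This proves (9).

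Thus $\gamma(\tau)_+=\frac12(\kappa-\tau)_+$, and Proposition 6(i),(ii) proves the theorem for $O\subset\Omega$. The general case follows because $F$ is bi-Lipschitz and $U_\delta-u_\delta\to0$ in $H^1(\Omega)$. ∎

## 5. Geometry of Laurent domains

The algebraic function $\varphi$ has branch points over $\Omega$. Otherwise it would be a rational inverse of $\psi$, which has degree $m+1\ge2$. We use the following theorem of Stahl ([17]; see [6, Theorem S]).

> Consider the compact sets $K\subset\Omega$ with connected complement such that $\varphi$ continues meromorphically and single-valuedly to $\mathbb C\setminus K$. Among those minimizing the capacity of the condenser $(K,\Gamma)$, there is a unique smallest one. It is a finite union of analytic arcs and their endpoints. Its free ends are branch points, and $\varphi$ does not extend across any arc. The condenser potential has equal normal derivatives on the two sides of each arc.

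The statement in [6] applies to $1/\varphi$ when no sheet has a branch point over $\Gamma$. This is no restriction. The admissible sets depend only on the component of the branched covering $\psi^{-1}(\Omega)\to\Omega$ adjacent to $\mathbb T$. Complete that covering to a covering of the sphere, unbranched over $\mathbb C\setminus\Omega$. Then apply the theorem to a meromorphic function whose only pole is an unramified point over $\Omega$. Such a function separates the sheets, so it has the same admissible sets.

Since $\psi\circ\varphi=\mathrm{id}$, the map $\varphi$ is injective and sends $\Omega\setminus K$ into $\mathbb D$. Put
$$A=\varphi(\Omega\setminus K),\qquad X=\mathbb D\setminus A,\qquad s=1-\omega\ \text{ on }\Omega .$$
Then $X$ is compact, $0\in X^\circ$, and $\psi(\partial X)\subset K$.

**Lemma 7.** The set $X$ is a closed Jordan domain. At each $p\in\partial X$ there are an integer $k\ge2$ and a holomorphic coordinate $\zeta$ centred at $p$ in which
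$$s\circ\psi=|\operatorname{Re}\zeta^{k/2}|,\qquad A=\{|\arg\zeta|<\pi/k\}.\tag{10}$$
Here $k$ is the number of arcs of $K$ issuing from $\psi(p)$ times the local degree of $\psi$ at $p$. The curve $\psi(\partial X)$ traverses each arc of $K$ twice, in opposite directions.

*Proof.* The function $q=(2\,\partial s/\partial z)^2$ is holomorphic in $\Omega\setminus K$. By equality of the normal derivatives, it extends across the open arcs. It is integrable because $s$ has finite energy, so it has at most simple poles at the vertices.

Let $n-2$ be the order of $q$ at $z_0\in K$. Then $\xi^{n/2}=\int_{z_0}^z\sqrt q$ defines a local coordinate $\xi$. Off $K$ we have $ds=\pm\,d\operatorname{Re}\xi^{n/2}$. Since $s=0$ on $K$ and $s>0$ elsewhere, $s=|\operatorname{Re}\xi^{n/2}|$. Pulling back by $\psi$ gives the first formula in (10).

Near $p$, the set $\psi^{-1}(K)$ consists of $k$ rays, which lie in $X$. Each sector between them lies in $A$ or in $X^\circ$, and at least one lies in $A$. No ray has $A$ on both sides, since $\varphi$ would then extend across an arc. In particular, $k\ge2$.

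Every component of $X^\circ$ contains the pole $0$. Otherwise its image under $\psi$ would be a nonempty bounded open set with boundary in $K$. This is impossible, because $K$ has empty interior and connected complement. So $X^\circ$ is connected.

If two sectors at $p$ lay in $A$, a Jordan curve in $A\cup\{p\}$ passing through both would separate $X^\circ$. Thus exactly one does, and a rotation of $\zeta$ gives (10).

It follows that $\partial X$ is a compact one-dimensional manifold with two complementary components, hence a Jordan curve. The last assertion holds because $\varphi$ maps each side of each arc to an arc of $\partial X$. ∎

The map $w\mapsto\psi(w^*)$ sends $A$ onto $\Omega^*$ and $X$ onto $Y\cup\{\infty\}$. So corners of $\partial Y$ correspond to points with $k\ge3$. Also,
$$t(w)=\omega(\psi(w))=\omega(\psi(w^*))\qquad(w\in A).$$

We can now verify the examples in §1.3. If there is no corner, then $K=\psi(\partial X)$ is a tree with no vertex of valence above two, so it is a Jordan arc. By uniqueness, $K$ inherits every rotational symmetry of $\Omega$. A rotation of order at least three cannot preserve the two endpoints of an arc. Such a symmetry therefore forces a corner.

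For an ellipse, the component of $\psi^{-1}(\Omega)$ adjacent to $\mathbb T$ is a double cover with two simple branch points. This persists under small changes of the coefficients, with $m$ fixed. Then $K$ is an arc joining these two points, and $k=2$ everywhere.

## 6. The main estimate

For $v\in\mathcal H$, let $v^e(z)=v(\varphi(z)^*)$ outside $\Omega$. Let $v^i$ be the harmonic function in $\Omega$ with the same trace on $\Gamma$. Define $Q$ by
$$\langle(I+Q)v,u\rangle=\int_\Omega\nabla v^i\cdot\nabla\overline{u^i} .$$
By the trace theorem, $I+Q$ is bounded, self-adjoint and coercive. Put
$$v^\sharp=v^i\circ\psi,\qquad Wv=v^\sharp-v .$$
These functions are harmonic on $\psi^{-1}(\Omega)$, which is an open subset of $\mathbb D$ containing $A\cup\partial X$. Green's formula gives (H1).

Here $Q$ is a difference of two energies, so the positivity used in §4 is not available. The symmetry (10) replaces it.

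**Proposition 8.** This operator $Q$ satisfies (H2).

*Proof.* Let $v_n$ and $N_n$ be as in (H2), and set
$$M_n=\max_{\partial X}\big(|\nabla v_n|+|\nabla v_n^\sharp|\big).$$
Interior estimates give $M_n\le C$. By (3) and the maximum principle, it suffices to show that $\limsup N_n^{-1}\log M_n\le-1$. Suppose instead that, along a subsequence,
$$N_n^{-1}\log M_n\to-\mu,\qquad 0\le\mu<1 .$$
For a sequence $y_n$ of harmonic functions, write
$$\mathcal U[y]=\Big(\limsup_n\frac1{N_n}\log\frac{|\nabla y_n|}{M_n}\Big)^* .$$

*Step 1: majorants.* Apply the two-constants theorem on $\{\eta<t<1\}$ and let $\eta\to0$. With the maximum principle in $X$, this gives $\mathcal U[v]\le\mu(1-t)$ in $\mathbb D$. It also gives $\mathcal U[v^\sharp]\le\mu(1-t)$ in $A$.

The second bound says that $\mathcal U[v^i]\le\mu s$ in $\Omega\setminus K$. Since $K$ has zero area, the sub-mean inequality extends it to $\Omega$. Hence $\chi=\mathcal U[Wv]$ satisfies
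$$\chi\le\mu\,s\circ\psi\quad\text{in a neighbourhood of }\partial X.\tag{11}$$
On $\partial X$ we have $|\nabla Wv_n|\le M_n$. On $\mathbb T$, (3) gives $|\nabla Wv_n|\le e^{-(2-o(1))N_n}$. The two-constants theorem yields
$$\chi\le-(2-\mu)\,s\circ\psi\quad\text{in }A.\tag{12}$$

*Step 2: $\chi<0$ on $\partial X$.* By (11), $\chi\le0$ there. Suppose $\chi(p)=0$. Use the coordinate (10), put $\rho=k/2$, and define
$$H(\zeta)=\lim_{r_0\downarrow0}\Big(\sup_{0<r<r_0}r^{-\rho}\chi(r\zeta)\Big)^* .$$
By (11), on each bounded set this is a decreasing limit of subharmonic functions that are at most $\mu|\zeta|^\rho$ and vanish at $0$. Thus $H$ is subharmonic on $\mathbb C$ and $H(0)=0$. It is also homogeneous of degree $\rho$.

Write $H(re^{i\alpha})=r^\rho\sigma(\alpha)$. Then $\sigma''+\rho^2\sigma\ge0$ in the sense of distributions, so $\sigma$ is continuous. Integrating against $\sin\rho\alpha$ over $[0,\pi/\rho]$ gives
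$$\sigma(0)+\sigma(\pi/\rho)\ge0 .$$
But (12) gives $\sigma(0)\le-(2-\mu)$, and (11) gives $\sigma(\pi/\rho)\le\mu$. This contradicts $\mu<1$.

By upper semicontinuity and Hartogs' lemma, there is now $c>0$ such that, for large $n$,
$$\max_{\partial X}|\nabla Wv_n|\le M_ne^{-2cN_n}.\tag{13}$$

*Step 3: cancellation along the cut.* Subtract constants so that $v_n$ and $v_n^\sharp$ vanish at a fixed point of $\partial X$. On $\partial X$ they are then $O(M_n)$, and they differ by $O(M_ne^{-2cN_n})$.

Let $*$ be the Hodge star. The form $\overline{v_n^\sharp}\,{*}dv_n^\sharp$ is the pullback under $\psi$ of a smooth form on $\Omega$. By the last assertion of Lemma 7, its integral over $\partial X$ is zero. Therefore (13) gives
$$\int_X|\nabla v_n|^2=\int_{\partial X}\Big(\overline{v_n}\,{*}dv_n-\overline{v_n^\sharp}\,{*}dv_n^\sharp\Big)\le CM_n^2e^{-2cN_n}.$$
So $\mathcal U[v]\le-c$ in $X^\circ$, and hence on $X$ by non-thinness. Hartogs' lemma gives $[v_n]_1=o(M_n)$. Together with (13), this gives $M_n=o(M_n)$, a contradiction. ∎

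## 7. Proofs of Theorem 3 and Corollary 4

**Reduction to §3.** Let $V$ solve $\Delta V=f$ outside $\overline\Omega$, vanish on $\Gamma$ and be bounded at infinity. Extend it by zero to $\Omega$. Then $V-P$ has finite energy and is harmonic outside $\overline\Omega$.

Since $f$ has total charge zero, $V$ has zero flux through $\Gamma$. So there is $\ell\in\mathcal H$ with $\partial_r\ell=\partial_r(V\circ\psi)$ on $\mathbb T$, the latter derivative being taken from outside.

Up to a constant, $u_\delta-V$ equals $v^i$ in $\Omega$ and $v^e$ outside, for some $v\in\mathcal H$. Continuity of the flux reads $\ell-v=(-1+i\delta)(I+Q)v$. Thus
$$v=-\frac{v_\delta}{1-i\delta},\qquad v_\delta=(Q-z_\delta)^{-1}\ell,\qquad z_\delta=\frac{i\delta}{1-i\delta}.$$
In particular, $E_\delta\asymp\delta\|v_\delta\|^2$.

Just outside $\mathbb T$, the harmonic continuation of $\ell$ is $\ell(w^*)+2V(\psi(w))$. Hence $\ell$ extends to $\{t>-\tau\}$ exactly when $P|_\Omega$ extends to $\Omega\cup\{\omega<\tau\}$. By (6) with negative parameter, $\vartheta\ge\theta>0$. Conversely, (4) gives $\sum_j[\Pi_j\ell]_{-\tau}<\infty$ for $0<\tau<\min(\vartheta,1)$. Therefore
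$$\theta=\min(\vartheta,1).$$

**Parts (a)–(c).** Let $\theta<1$. Dirichlet integrals are conformally invariant. The field outside $\Omega$ corresponds to $v_\delta$ on $\mathbb D$, and the field in $\Omega\setminus K$ corresponds to $v_\delta+Wv_\delta$ on $A$.

Proposition 6(i) gives the upper bound in (1) for every nonempty open set. For the part inside $\Omega$, apply the maximum principle to $|\nabla v_\delta^i|$ inside the curve $\psi(C_\tau)$. Proposition 6(ii) gives the lower bound when $O\not\subset Y$. If there is a corner, Lemma 7 and Proposition 6(iii) give it for $O\subset Y$.

Taking $O=\Omega$ proves (a) for $\theta<1$. For $\theta=1$, (a) follows from $\operatorname{ord}\|v_\delta\|\le1/2$.

**Part (d).** Here $K$ is an arc and $\partial X$ is analytic. Let $\iota$ exchange the two points of $\partial X$ above each interior point of $K$, and fix the points above its ends.

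Over interior points, $\psi$ is locally invertible. Over the ends, it has local degree two. So $\iota$ extends to a holomorphic involution near $\partial X$ with $\psi\circ\iota=\psi$. It reverses the orientation of $\partial X$, and hence exchanges its two sides.

Given a compact $X'\subset X^\circ$, choose a smooth cutoff $\eta$ that equals $1$ near $\partial X$ and is supported in a thin neighbourhood of $\partial X$ disjoint from $X'$. For $v\in\mathcal H$, put
$$\hat v=v-\eta\cdot(Wv)\circ\iota\quad\text{on }X .$$
Near $\partial X$ we have $\hat v=v+v\circ\iota-v^\sharp$, which is invariant under $\iota$. Therefore
$$\int_{\partial X}{*}d\hat v=\int_{\partial X}\overline{\hat v}\,{*}d\hat v=0 .$$
Green's formula and Poincaré's inequality give $\|\nabla\hat v\|_{L^2(X)}\le C\|\Delta\hat v\|_{L^2(X)}$.

The function $\Delta\hat v$ is supported in $X\cap\operatorname{supp}\nabla\eta$. The involution maps this set into $\{0<t\le\tau\}$ for some $\tau<1$. Since $Wv=0$ on $\mathbb T$, we obtain
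$$\|\nabla v\|_{L^2(X')}\le C\max_{0\le t\le\tau}|\nabla Wv| .$$
The set $O$ corresponds to a relatively compact subset of $X^\circ$. So the last estimate of Proposition 6(i) proves (d).

**Part (e).** The only singularity of $P$ is at $y$, so $\theta=\omega(y)<1$. It remains to show that every sequence $\delta\to0$ is extremal.

Put $w_0=\varphi(y)^*$, so that $t(w_0)=\theta$. Define holomorphic functions $g_n\in\mathcal H$ by the Faber construction
$$g_n'(w)=\frac1{2\pi i}\int_{C_{-1/2}}\frac{\Phi(\xi)^n}{\xi-w}\,d\xi .$$
For $0<\tau<\tau'<1$, moving the contour to $C_{\tau'}$ gives $g_n'=\Phi^n+O(e^{-nL\tau'})$ on $C_\tau$. Hence
$$[g_n]_\tau\le C_\tau e^{-nL\tau},\qquad |g_n'(w_0)|\sim e^{-nL\theta}.$$
By Green's formula outside $\Omega$, the number $|\langle g_n,\ell\rangle|$ is the modulus of $f$ applied to $g_n^e$. This equals $c|g_n'(w_0)|$, with $c>0$ independent of $n$.

Fix $\eta>0$ with $\theta\pm\eta\in(0,1)$. Use $|\langle g_n,\ell\rangle|\le\sum_j\beta_j\|\Pi_jg_n\|$ and apply (6) with $\tau=\theta\pm\eta$. For every $\epsilon>0$ and all large $n$,
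$$\sum_j\beta_j\,e^{(\theta+\epsilon)j-\eta|j-nL|}\ge c_\epsilon>0 .$$
Given $\alpha\in(0,1)$, take $\epsilon=\alpha\eta/8$. Since $\beta_j\le Ce^{-(\theta-\epsilon)j}$, each term with $|j-nL|>\alpha nL$ is at most $Ce^{-\eta|j-nL|/2}$. These terms have sum $o(1)$. So for every large $n$ there is $j$ with
$$|j-nL|\le\alpha nL,\qquad \beta_j\ge c'_\epsilon\,n^{-1}e^{-(\theta+\epsilon)j}.$$
Take $n=\lfloor\log(1/\delta)/(2L)\rfloor$ and let $\alpha\to0$ slowly. This shows that every sequence is extremal, and completes the proof of Theorem 3. ∎

**Proof of Corollary 4.** By Poincaré's variational principle [5, §2], the Neumann–Poincaré operator on mean-zero densities represents half the difference of the exterior and interior energies, relative to their sum. It is therefore similar to $-\frac12Q(2I+Q)^{-1}$, which is injective. The only remaining eigenvalue is $1/2$.

Let $J:\mathcal H\to L^2(X_{1/2})$ be the map $u\mapsto\nabla u$. Estimates (4) and (6), the latter with $\tau$ slightly above $1/2$, give
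$$c_\epsilon\big\||Q|^{1/4+\epsilon}u\big\|\le\|Ju\|\le C_\epsilon\big\||Q|^{1/4-\epsilon}u\big\|\qquad(0<\epsilon<1/4).$$

We use the classical width theorem [8]. If a closed Jordan domain $E\subset\mathbb D$ has $\mathbb D\setminus E$ conformally equivalent to $\{r<|\zeta|<1\}$, then the Kolmogorov widths $d_n$ of the unit ball of $H^\infty(\mathbb D)$ in $C(E)$ satisfy $d_n^{1/n}\to r$. Interior estimates between nearby level sets give the same limit for Bergman norms.

The operator $J$ consists of two copies of the Bergman restriction operator, with $r=e^{-L/2}$. So its singular values satisfy $s_n(J)^{1/n}\to e^{-L/4}$. The min–max principle now gives $s_n(Q)^{1/n}\to e^{-L}$, and the corollary follows. ∎
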